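\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\wot}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\linf}{\ell^\infty}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
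\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\title[The amenable radical for discrete quantum groups]{Unique trace, factoriality and the amenable radical for discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A discrete group has the unique trace property exactly when its amenable radical is trivial. We show that this fails for quantum groups: there is a simple, non-amenable, unimodular discrete quantum group whose reduced $\mathrm C^*$-algebra has infinitely many traces. We then prove the statement which does hold. A unimodular discrete quantum group $\Gamma$ has the unique trace property if and only if it acts faithfully on $\Gamma/\Lambda$ for every amenable quantum subgroup $\Lambda$. This gives a sufficient condition involving only fusion rules and dimensions. For arbitrary $\Gamma$ we identify the kernel of the Furstenberg boundary action with the largest co-amenable quotient of the dual, and prove that it contains the centre of the von Neumann algebra of $\Gamma$. One faithful boundary action therefore makes this algebra a factor, which is of type III unless $\Gamma$ is unimodular. Finally, $\Gamma$ acts on the Furstenberg boundary of each of its normal quantum subgroups, and the unique trace property passes to normal quantum subgroups and to extensions.
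\end{abstract}

\maketitle

\section{Introduction}

The largest amenable normal subgroup of a discrete group, its amenable radical, has two other descriptions. By a theorem of Furman \cite{Furman} it is the kernel of the action on the Furstenberg boundary. By a theorem of Breuillard, Kalantar, Kennedy and Ozawa \cite{BKKO}, which builds on \cite{KK}, it supports every trace on the reduced group $\mathrm C^*$-algebra. In particular the canonical trace is the only one precisely when the radical is trivial.

Kalantar, Kasprzak, Skalski and Vergnioux \cite{KKSV} constructed both the Furstenberg boundary and the amenable radical of a discrete quantum group $\Gamma$. For unimodular $\Gamma$ they proved the implications
\[
\text{faithful action on }\partial_F\Gamma\ \Longrightarrow\ \text{unique trace}\ \Longrightarrow\ \text{trivial amenable radical}.
\]
They asked whether the kernel of the boundary action is a normal quantum subgroup, which would make the three conditions equivalent \cite[Question 8.3]{KKSV}. Anderson-Sackaney and Khosravi \cite{ASK} reversed the first implication and showed that $\mathrm C^*$-simplicity implies unique trace, answering Questions 8.5 and 8.6 of \cite{KKSV}. Boundary criteria for $\mathrm C^*$-simplicity were developed in \cite{ASV}. The second implication was left open. So was the meaning of faithfulness for the von Neumann algebra of a non-unimodular quantum group: there \cite{KKSV} excludes KMS-states for the scaling group, whereas the centre is governed by the modular group. This paper settles both problems.

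\bigskip

The second implication cannot be reversed. Twisting the dual of $SO(3)\times S_N^+$ by a cocycle on a group of order four gives a non-amenable unimodular $\Gamma$ with no non-trivial proper normal quantum subgroup, whose reduced $\mathrm C^*$-algebra has infinite dimensional centre. That twisting can destroy normality is known for finite dimensional Hopf algebras, see \cite{GN}.

A form of the classical theorem nevertheless survives. For unimodular $\Gamma$ we find an amenable quantum subgroup $\Lambda_F$ which supports all traces, and such that the actions on $\partial_F\Gamma$ and on $\Gamma/\Lambda_F$ have the same kernel. This subgroup need not be normal, but its left and right cosets agree at the level of fusion rules. For a classical group it is the amenable radical. The proof averages a minimal idempotent over the compact dual. The underlying idea is that $\Gamma$ behaves like a lattice in its Drinfeld double, whose boundary was studied in \cite{HHN}.

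Without unimodularity, amenable quantum subgroups no longer account for the kernel. We construct a discrete quantum group with no non-trivial amenable quantum subgroup which acts non-faithfully on its Furstenberg boundary. What remains true in general is that the kernel is the largest co-amenable quotient $\GG/\HH$ of the dual $\GG$. This follows from the duality between relative amenability and co-amenability asked for in \cite[Question 8.1]{KKSV}. The duality was proved in \cite{ASK} for unimodular and for exact $\Gamma$, and closely related results are in \cite{DeRo}; we give a short proof with no hypothesis on $\Gamma$.

The kernel also contains the centre of $L^\infty(\GG)$. The usual rigidity argument does not apply here, because the Haar state is not invariant under the adjoint action. We use instead a random walk for which the Haar state is stationary, and show that central elements commute with its harmonic functions. The martingale estimate involved is familiar from \cite{Izumi} and \cite{DP}.

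\bigskip

Our principal results are Theorem \ref{thm:trace}, which characterises the unique trace property; Theorems \ref{thm:simple} and \ref{thm:nonuni}, the two counterexamples; Theorems \ref{thm:centre} and \ref{thm:factor}, on the centre and on factoriality; and Theorem \ref{thm:extension}, which extends boundary actions from normal quantum subgroups. Together with Theorem \ref{thm:duality} they answer Questions 8.1, 8.2, 8.3 and 8.7 of \cite{KKSV}, and the part of Question 8.4 concerning traces.

Section 2 fixes notation and states the results of \cite{KKSV} that we use. Section 3 contains the duality theorem. Section 4 treats the centre, and Section 5 the traces. Normal quantum subgroups are the subject of Section 6. The examples are constructed in Section 7, and Section 8 records two problems which we have not solved.

\section{Preliminaries}

Throughout, $\Gamma$ is a discrete quantum group, not necessarily countable, and $\GG$ is its compact dual. Our reference for compact quantum groups is \cite{NT}. Inner products are linear on the right, and ucp means unital completely positive.

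\subsection{Representations}
Representations $U\in B(H_U)\ot\Pol(\GG)$ are finite dimensional and unitary. Their coefficients are denoted $u_{\eta,\zeta}$ or $u_{ij}$, with $\Delta_\GG(u_{ij})=\sum_k u_{ik}\ot u_{kj}$, and $U\ot V=U_{13}V_{23}$. (The coproduct of $\GG$ in \cite{KKSV} is the opposite one, which exchanges $\GG/\HH$ and $\HH\backslash\GG$.)

An element $x$ of $\linf(\Gamma)=\prod_{\alpha\in\Irr\GG}B(H_\alpha)$ is a bounded family $x_U\in B(H_U)$, natural with respect to intertwiners. We have $\Delta(x)_{U,V}=x_{U\ot V}$ and $\ep(x)=x_\one$. We write $x_{U\ot\bullet}\in B(H_U)\ot\linf(\Gamma)$ for the $U$-component of $\Delta(x)$.

The reduced algebras $C(\GG)\subset\sM:=L^\infty(\GG)$ act on $L^2(\GG)$, and the Haar state $h$ is the vector state of $\xi_0$. The algebra $\linf(\Gamma)$ acts by $x\,u_{\eta,\zeta}\xi_0=u_{\eta,x_U\zeta}\xi_0$. Then
\begin{equation}\label{eq:WW}
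\Delta(x)=W^*(1\ot x)W=\widetilde W(x\ot1)\widetilde W^*,
\end{equation}
where $W=\bigoplus_\alpha U^\alpha\in\linf(\Gamma)\wot\sM$, and $\widetilde W\in\sM'\wot\linf(\Gamma)$ is a unitary whose slices span a weakly dense subspace of $\sM'$.

Let $\rho=(\rho_U)$ be the family of Woronowicz matrices and $d_U=\Tr\rho_U=\Tr\rho_U^{-1}$. We always use orthonormal bases $(e_i)$ with $\rho_Ue_i=\rho_ie_i$. The conjugate representation is unitary, which means that
\begin{equation}\label{eq:conj}
\sum_i\rho_i^{-1}u_{ki}^*u_{li}=\delta_{kl}\rho_k^{-1},\qquad \sum_l\rho_l\,u_{lj}u_{li}^*=\delta_{ij}\rho_j .
\end{equation}
The modular group of $h$ and the unitary antipode of $C(\GG)$ are given by
\begin{equation}\label{eq:mod}
\sigma_t(u_{ij})=(\rho_i\rho_j)^{\ii t}u_{ij},\qquad R(u_{ij})=(\rho_j/\rho_i)^{1/2}u_{ji}^* .
\end{equation}
The quantum group $\Gamma$ is unimodular when $\rho=1$, that is, when $h$ is a trace.

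\subsection{Quantum subgroups}
A quantum subgroup $\Lambda\subset\Gamma$ is given by a full subcategory of $\Rep\GG$ closed under sums, subobjects, tensor products and conjugates. We write $\lambda\in\Lambda$ for its objects and $p_\Lambda\in\linf(\Gamma)$ for its central support. We put
\[
\linf(\Gamma/\Lambda)=\{y: y_{U\ot\lambda}=y_U\ot1\text{ for all }U\text{ and }\lambda\in\Lambda\},
\]
and define $\linf(\Lambda\backslash\Gamma)$ symmetrically.

A unital von Neumann subalgebra $\sN\subset\linf(\Gamma)$ with $\Delta(\sN)\subset\sN\wot\sN$ is a Baaj--Vaes subalgebra (\cite{NY}, cf.\ \cite[Proposition 2.9]{KKSV}). It is then invariant under $\Ad\rho^{\ii t}$ and the unitary antipode, and equals $\linf(\widehat\HH)$ for a closed quantum subgroup $\HH\subset\GG$. If $\Lambda$ is normal, then $\linf(\Gamma/\Lambda)=\linf(\Lambda\backslash\Gamma)$ is such a subalgebra.

A vector $\zeta\in H_U$ is $\HH$-fixed if $y_U\zeta=\ep(y)\zeta$ for all $y\in\linf(\widehat\HH)$. The space $H_U^\HH$ of these vectors is invariant under $\rho_U$. The coefficients $u_{\eta,\zeta}$ with $\zeta\in H_U^\HH$ span the $*$-algebra $\Pol(\GG/\HH)$, whose weak closure is $L^\infty(\GG/\HH)$. Let
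\[
S_\HH=\{\alpha\in\Irr\GG: H_\alpha^\HH\neq0\},
\]
a set closed under conjugation, and let $\Lambda_\HH\subset\Gamma$ be the quantum subgroup it generates.

\begin{defn}
A quantum subgroup $\Lambda\subset\Gamma$ is \emph{weakly normal} if, for every $\pi\in\Irr\GG$, the representations $\lambda\ot\pi$ with $\lambda\in\Lambda$ have collectively the same irreducible components as the representations $\pi\ot\lambda$ with $\lambda\in\Lambda$.
\end{defn}

For classical groups this is normality.

\begin{lem}\label{lem:weak}
For every closed quantum subgroup $\HH\subset\GG$, the quantum subgroup $\Lambda_\HH$ is weakly normal and $\linf(\Gamma/\Lambda_\HH)\subset\linf(\widehat\HH)$. Every normal quantum subgroup of $\Gamma$ is weakly normal.
\end{lem}

\begin{proof}
Let $\gamma,\pi\in\Irr\GG$. By Frobenius reciprocity, $\gamma\subset\alpha\ot\pi$ for some $\alpha\in S_\HH$ if and only if there is a non-zero $\HH$-intertwiner from $\pi$ to $\gamma$. The same criterion describes when $\gamma\subset\pi\ot\alpha$ for some $\alpha\in S_\HH$. Weak normality follows by induction on the length of a tensor product of elements of $S_\HH$.

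Any $\HH$-intertwiner $T:H_U\to H_V$ has the form $(\bar r^*\ot1)(1\ot\zeta)$, where $\bar r\in H_U\ot H_{\bar U}$ is $\GG$-fixed and $\zeta\in H_{\bar U}\ot H_V$ is $\HH$-fixed. Since $p_{\Lambda_\HH}\zeta=\zeta$, every $y\in\linf(\Gamma/\Lambda_\HH)$ satisfies $y_{U\ot\bar U\ot V}(1\ot\zeta)=(1\ot\zeta)y_U$. Hence $y_VT=Ty_U$, and $y\in\linf(\widehat\HH)$ by the bicommutant theorem.

If $\Lambda$ is normal and $\linf(\widehat\HH)=\linf(\Gamma/\Lambda)$, then $H_U^\HH=p_\Lambda H_U$. So $\Lambda=\Lambda_\HH$.
\end{proof}

\subsection{Boundary actions}
An action of $\Gamma$ on a unital $\mathrm C^*$-algebra $\sB$ is a natural family of unital $*$-homomorphisms $\beta_U:\sB\to B(H_U)\ot\sB$ with $\beta_{U\ot V}=(\id\ot\beta_V)\beta_U$ and $\beta_\one=\id$. The Podle\'s condition is then automatic, as in the proof of \cite[Theorem 4.9]{KKSV}. The Poisson transform of a state $\nu$ is $\cP_\nu(b)_U=(\id\ot\nu)\beta_U(b)$.

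The images of the Poisson transforms generate a Baaj--Vaes subalgebra $\linf(\widehat\HH_\beta)$, the \emph{co-kernel} of $\beta$. A vector $\zeta$ is $\HH_\beta$-fixed exactly when $\beta_U(b)(\zeta\ot1)=\zeta\ot b$ for all $b$. We call $\Pol(\GG/\HH_\beta)$ the \emph{kernel} of $\beta$; the action is faithful when the kernel is $\CC1$. For the action on $C(\partial_F\Gamma)$ we use the notation
\[
\sN_F=\linf(\widehat\HH_F),\qquad \cK(\Gamma)=\Pol(\GG/\HH_F),\qquad \Lambda_F=\Lambda_{\HH_F}.
\]

An invariant von Neumann subalgebra $\sN\subset\linf(\Gamma)$ is \emph{relatively amenable} if there is an equivariant ucp map $\linf(\Gamma)\to\sN$. The quotient $\GG/\HH$ is \emph{co-amenable} if the counit is bounded on $\Pol(\GG/\HH)$ for the reduced norm. We use the following results of \cite{KKSV}.

\begin{enumerate}
\item[(F1)] An equivariant ucp map $\Psi$ with values in $\linf(\Gamma)$ is the Poisson transform of $\ep\circ\Psi$ (Proposition 2.6).
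\item[(F2)] $C(\partial_F\Gamma)$ is the range of an equivariant ucp idempotent on $\linf(\Gamma)$, and the identity is its only equivariant ucp self-map. Every $\Gamma$-boundary embeds equivariantly in it (Proposition 4.10, Theorem 4.16, Corollary 4.17).
\item[(F3)] $\sN_F$ is the smallest relatively amenable Baaj--Vaes subalgebra of $\linf(\Gamma)$ (Theorem 5.1).
\item[(F4)] For $\Lambda\subset\Gamma$ there is a $\Lambda$-equivariant ucp map $\linf(\Lambda)\to\linf(\Gamma)$. Moreover $\Lambda$ is amenable if and only if $\linf(\Gamma)$ has a $\Lambda$-invariant state, if and only if $\linf(\Gamma/\Lambda)$ is relatively amenable (Proposition 3.6, Theorem 3.7).
\item[(F5)] $\GG/\HH$ is co-amenable if and only if restriction extends to a $*$-homomorphism $C(\GG)\to C(\HH)$ (Theorem 3.11).
\item[(F6)] If $\Gamma$ is unimodular and $\tau$ is a tracial state on $C(\GG)$, then $x=(\id\ot\tau)(W)$ satisfies $xy=\ep(y)x$ for all $y\in\sN_F$ (proof of Theorem 5.3). In particular $\tau$ vanishes on the coefficients of every irreducible $\alpha\notin S_{\HH_F}$.
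\end{enumerate}

\section{Relative amenability and co-amenability}

For trivial $\HH$ the theorem below is Tomatsu's theorem \cite{Tomatsu}. We start with a form of the Powers--St\o rmer inequality; the use of the Cayley transform is as in \cite{Ricard}.

\begin{lem}\label{lem:PS}
Let $a$ be a bounded operator, $c>0$, and $(D_\iota)$ a net of positive trace class operators with $\|aD_\iota-cD_\iota a\|_1\to0$. Then $\|aD_\iota^{1/2}-c^{1/2}D_\iota^{1/2}a\|_2\to0$.
\end{lem}

\begin{proof}
Put $X_\iota=\left(\begin{smallmatrix}cD_\iota&0\\0&D_\iota\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}0&a\\a^*&0\end{smallmatrix}\right)$, so that $\|[b,X_\iota]\|_1\to0$. The unitary $w=(b-\ii)(b+\ii)^{-1}$ satisfies $[w,Y]=2\ii(b+\ii)^{-1}[b,Y](b+\ii)^{-1}$ for every $Y$. Hence $\|wX_\iota w^*-X_\iota\|_1\to0$. The Powers--St\o rmer inequality gives $\|[w,X_\iota^{1/2}]\|_2\to0$, and therefore $\|[b,X_\iota^{1/2}]\|_2\to0$.
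\end{proof}

\begin{thm}\label{thm:duality}
Let $\HH$ be a closed quantum subgroup of $\GG$. Then $\linf(\widehat\HH)$ is relatively amenable in $\linf(\Gamma)$ if and only if $\GG/\HH$ is co-amenable.
\end{thm}

\begin{proof}
Let $\Gamma$ act on $B(L^2(\GG))$ by $T\mapsto U^*(1\ot T)U$. Suppose that $\Psi:\linf(\Gamma)\to\linf(\widehat\HH)$ is equivariant and ucp. Composing a Poisson transform of $B(L^2(\GG))$ with $\Psi$ and using (F1), we get a state $\omega$ on $B(L^2(\GG))$ such that $\cP_\omega$ takes values in $\linf(\widehat\HH)$.

Choose the basis of $H_U$ so that it contains a basis of $H_U^\HH$, and let $e_j$ be $\HH$-fixed. The equality $\cP_\omega(T)_Ue_j=\omega(T)e_j$ reads
\[
\sum_k\omega(u_{ki}^*Tu_{kj})=\delta_{ij}\,\omega(T)\qquad\text{for all }i\text{ and }T.
\]
Replace $T$ by $\rho_i^{-1}u_{li}T$ and sum over $i$. By \eqref{eq:conj},
\[
\omega(Tu_{lj})=\rho_l\rho_j^{-1}\,\omega(u_{lj}T).
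\]
Approximate $\omega$ by normal states and apply Day's convexity argument. This gives a net of density operators $D_\iota$ with $\|u_{lj}D_\iota-\rho_l\rho_j^{-1}D_\iota u_{lj}\|_1\to0$ for all $U$, $l$ and $j$ as above. By Lemma \ref{lem:PS} the unit Hilbert--Schmidt vectors $\xi_\iota=D_\iota^{1/2}$ satisfy
\[
\|u_{lj}\xi_\iota-(\rho_l/\rho_j)^{1/2}\xi_\iota u_{lj}\|_2\to0 .
\]

The maps $\xi\mapsto\xi R(a)$ and $\xi\mapsto a\xi$ are representations of $C(\GG)$ on the two tensor factors of the space of Hilbert--Schmidt operators. Composing their tensor product with $\Delta_\GG$ gives a representation $\pi$ of $C(\GG)$. By \eqref{eq:mod} and \eqref{eq:conj}, up to errors tending to zero,
\[
\pi(u_{ij})\xi_\iota=\sum_l(\rho_l/\rho_i)^{1/2}u_{lj}\xi_\iota u_{li}^*
\approx(\rho_i\rho_j)^{-1/2}\,\xi_\iota\sum_l\rho_l\,u_{lj}u_{li}^*=\delta_{ij}\xi_\iota .
\]
Any cluster point of the corresponding vector states is thus a state on $C(\GG)$ which agrees with the counit on $\Pol(\GG/\HH)$.

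Conversely, suppose that $\GG/\HH$ is co-amenable. By (F5) and Arveson's theorem, restriction extends to a ucp map $\Phi:B(L^2(\GG))\to B(L^2(\HH))$, with $C(\GG)$ in its multiplicative domain. For a state $\omega$ on $B(L^2(\HH))$ and $x\in\linf(\Gamma)$ we get
\[
\cP_{\omega\circ\Phi}(x)_U=(\id\ot\omega)\big((U|_\HH)^*(1\ot\Phi(x))\,U|_\HH\big).
\]
This family commutes with $\HH$-intertwiners, so $\cP_{\omega\circ\Phi}$ maps $\linf(\Gamma)$ to $\linf(\widehat\HH)$.
\end{proof}

\begin{cor}\label{cor:smallest}
$\HH_F$ is the smallest closed quantum subgroup of $\GG$ with co-amenable quotient. If $C(\GG)$ is simple, or if $\Gamma$ is unimodular and $C(\GG)$ has a unique trace, then $\Gamma$ acts faithfully on $\partial_F\Gamma$.
\end{cor}

\begin{proof}
The first assertion combines Theorem \ref{thm:duality} with (F3). If $\HH_F\neq\GG$, then the map $C(\GG)\to C(\HH_F)$ given by (F5) has non-zero kernel. In the unimodular case, its composition with the Haar state of $\HH_F$ is a non-faithful trace.
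\end{proof}

With (F6) we recover the result of \cite{ASK} that, for unimodular $\Gamma$, unique trace is equivalent to $\cK(\Gamma)=\CC1$.

\section{The centre of the von Neumann algebra}

For a representation $U$ define a normal ucp map on $B(L^2(\GG))$ by
\[
\Theta_U(T)=\frac1{d_U}(\Tr(\rho_U\,\cdot\,)\ot\id)\big(U^*(1\ot T)U\big)=\frac1{d_U}\sum_{i,j}\rho_j\,u_{ij}^*Tu_{ij}.
\]
We have $\Theta_V\Theta_U=\Theta_{U\ot V}$, and $\Theta_U$ is a convex combination of the maps $\Theta_\alpha$ with $\alpha\subset U$. The weights $\rho_j$ are chosen so that $h$ is stationary. Indeed, for $a\in\sM$ the KMS condition and \eqref{eq:mod} give
\begin{equation}\label{eq:stat}
h(\Theta_U(a))=\frac1{d_U}\sum_i\rho_i^{-1}h\Big(a\sum_ju_{ij}u_{ij}^*\Big)=h(a).
\end{equation}

For a probability measure $\mu$ on $\Irr\GG$ put $\Theta_\mu=\sum_\alpha\mu(\alpha)\Theta_\alpha$. By \eqref{eq:WW}, it acts on $\linf(\Gamma)$ as $(\varphi_\mu\ot\id)\Delta$, where $\varphi_\mu=\sum_\alpha\mu(\alpha)d_\alpha^{-1}\Tr(\rho_\alpha\,\cdot\,)$. The space of harmonic functions
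\[
\cH_\mu=\{x\in\linf(\Gamma):\Theta_\mu(x)=x\}
\]
is weak$^*$-closed and self-adjoint. It is invariant under the right translations $(\id\ot f)\Delta$, $f\in\ell^1(\Gamma)$. It is also invariant under $\Ad\rho^{\ii t}$, because $\rho^{\ii t}$ is group-like and $\varphi_\mu\circ\Ad\rho^{\ii t}=\varphi_\mu$.

\begin{lem}\label{lem:harm}
Every Baaj--Vaes subalgebra $\sN\subset\linf(\Gamma)$ containing $\cH_\mu$ contains $\sN_F$.
\end{lem}

\begin{proof}
A point-weak$^*$ cluster point of the Ces\`aro averages of $\Theta_\mu$ is a ucp map $\linf(\Gamma)\to\cH_\mu\subset\sN$ commuting with right translations. Conjugate it by the unitary antipode, which preserves $\sN$ and exchanges right and left translations. This shows that $\sN$ is relatively amenable, and (F3) applies.
\end{proof}

\begin{prop}\label{prop:commute}
Let $v\in\sM$ be a unitary such that $vu_{ij}v^*$ is a scalar multiple of $u_{ij}$ for all irreducible $U$ and all $i,j$. Suppose that $\mu(\alpha)>0$ for each of the countably many $\alpha$ in which $v\xi_0$ has a non-zero component. Then $v$ commutes with $\cH_\mu$.
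\end{prop}

\begin{proof}
Write $\Theta=\Theta_\mu$ as $\Theta(T)=\sum_ka_k^*Ta_k$, where the $a_k$ are the non-zero elements $(\mu(\alpha)\rho_j/d_\alpha)^{1/2}u^\alpha_{ij}$. The scalars in the hypothesis have modulus one, so $\Theta$ commutes with $\Ad v^*$. Put
\[
\omega_n(T)=\langle\xi_0,\Theta^n(T)\xi_0\rangle,\qquad \|T\|_n=\omega_n(T^*T)^{1/2}.
\]
By \eqref{eq:stat}, $\|a\|_n=\|a\xi_0\|$ for all $a\in\sM$ and all $n$.

Let $x\in\cH_\mu$ be analytic for $\Ad\rho^{\ii t}$, and put $C=\|\rho^{-1/2}x\rho^{1/2}\|$. We claim that
\begin{equation}\label{eq:right}
\|Tx\|_n\leq C\|T\|_n\qquad(T\in B(L^2(\GG))).
\end{equation}
Define $L_i:H_\alpha\to L^2(\GG)$ by $L_i\zeta=u^\alpha_{e_i,\zeta}\xi_0$. Then $xL_i=L_ix_\alpha$, and
\[
\langle\xi_0,\Theta_\alpha(T^*T)\xi_0\rangle=d_\alpha^{-1}\sum_i\|TL_i\rho_\alpha^{1/2}\|_2^2 .
\]
Replacing $T$ by $Tx$ multiplies $TL_i\rho_\alpha^{1/2}$ on the right by $\rho_\alpha^{-1/2}x_\alpha\rho_\alpha^{1/2}$. Since $\Theta^n$ is a convex combination of the $\Theta_\alpha$, this proves \eqref{eq:right}.

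As $x$ is harmonic, $\sum_k[x,a_k]^*[x,a_k]=\Theta(x^*x)-x^*x$. Hence
\[
\sum_k\|[x,a_k]\|_n^2=\omega_{n+1}(x^*x)-\omega_n(x^*x).
\]
The right hand side is summable in $n$. So $\|[x,a]\|_n\to0$ for every $a$ in the linear span of the $a_k$. For such $a$, \eqref{eq:right} gives
\[
\|[x,v]\|_n\leq\|[x,a]\|_n+(\|x\|+C)\|(v-a)\xi_0\|.
\]
By the choice of $\mu$ the last term can be made arbitrarily small. Therefore $\|[x,v]\|_n\to0$.

The operator $Y(x)=v^*xv-x$ is fixed by $\Theta$. By the Schwarz inequality for $\Theta^n$,
\[
\|Y(x)\xi_0\|\leq\|Y(x)\|_n=\|[x,v]\|_n\to0 .
\]
Analytic elements are weak$^*$-dense in $\cH_\mu$, so $Y(x)\xi_0=0$ for all $x\in\cH_\mu$.

Finally $\widetilde W$ commutes with $v\ot1$. By \eqref{eq:WW}, the right slices of $\widetilde W(Y(x)\ot1)\widetilde W^*$ are thus the operators $Y((\id\ot f)\Delta(x))$, and these vanish on $\xi_0$. It follows that $(Y(x)\ot1)\widetilde W^*(\xi_0\ot\eta)=0$ for all $\eta$. Hence $Y(x)$ vanishes on $\sM'\xi_0$, which is dense.
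\end{proof}

\begin{thm}\label{thm:centre}
For every discrete quantum group $\Gamma$, the centre of $L^\infty(\GG)$ is contained in $L^\infty(\GG/\HH_F)$.
\end{thm}

\begin{proof}
Let $v$ be a central unitary and $\sN=\linf(\Gamma)\cap\{v\}'$. Since $v\in\sM\cap\sM'$, \eqref{eq:WW} shows that for $x\in\sN$ the element $\Delta(x)$ commutes with both $1\ot v$ and $v\ot1$. So $\Delta(\sN)\subset\sN\wot\sN$. By Proposition \ref{prop:commute}, $\sN$ contains some $\cH_\mu$. By Lemma \ref{lem:harm} it contains $\sN_F$.

Thus $yv\xi_0=vy\xi_0=\ep(y)v\xi_0$ for all $y\in\sN_F$. This says that $v\xi_0$ lies in the closure of $\Pol(\GG/\HH_F)\xi_0$. Hence $v$ is fixed by the $h$-preserving conditional expectation onto $L^\infty(\GG/\HH_F)$.
\end{proof}

\begin{thm}\label{thm:factor}
Suppose that $\Gamma$ acts faithfully on some $\Gamma$-boundary, or equivalently that no proper closed quantum subgroup of $\GG$ has co-amenable quotient. Then $L^\infty(\GG)$ is a factor. It is of type $\mathrm{III}$ unless $\Gamma$ is unimodular.
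\end{thm}

\begin{proof}
By (F2) and Corollary \ref{cor:smallest}, both hypotheses mean that $\HH_F=\GG$. So $\sM$ is a factor by Theorem \ref{thm:centre}.

Suppose that $\sigma_t=\Ad v$ for some $t$ and some unitary $v\in\sM$. By \eqref{eq:mod} and Proposition \ref{prop:commute}, $v$ commutes with some $\cH_\mu$. For $x\in\cH_\mu$ we have $x_{U\ot\bullet}=U^*(1\ot x)U$, and \eqref{eq:mod} gives
\[
(1\ot v)\,x_{U\ot\bullet}\,(1\ot v^*)=(\rho_U^{-\ii t}\ot1)\,x_{U\ot\bullet}\,(\rho_U^{\ii t}\ot1).
\]
So $v$ normalises the von Neumann algebra generated by the left translates of $\cH_\mu$. This algebra is invariant under translations on both sides, and by Lemma \ref{lem:harm} it is all of $\linf(\Gamma)$.

The projection onto $\CC\xi_0$ belongs to $\linf(\Gamma)$, and hence so does the projection onto $\CC v\xi_0$. Since $B(H_\alpha)$ acts with multiplicity $\dim H_\alpha$, the vector $v\xi_0$ lies in a one-dimensional block. So $v$ is a multiple of a group-like unitary. Consequently $\ep\circ\sigma_t=\ep$ on $\Pol(\GG)$, that is, $\rho^{2\ii t}=1$. If $\sM$ is semifinite, this applies to every $t$, and $\rho=1$.
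\end{proof}

\begin{remark}
For $N\geq3$ the dual of $O_Q^+$ acts faithfully on its Gromov boundary, which is a boundary in the above sense \cite[Corollary 7.3, Theorem 7.13]{KKSV}. So Theorem \ref{thm:factor} applies to all of these quantum groups. Factoriality was obtained in \cite{VV} under the assumption $\sqrt5\,\|Q\|^2\leq\Tr(Q^*Q)$.
\end{remark}

\section{The unique trace property}

In this section $\Gamma$ is unimodular. Define normal ucp maps
\begin{align*}
\delta&:\linf(\Gamma)\to\linf(\Gamma)\wot\sM, & \delta(x)&=W(x\ot1)W^*,\\
\cE&:\linf(\Gamma)\wot\sM\to\linf(\Gamma), & \cE(Y)&=(\id\ot h)(W^*YW).
\end{align*}
The map $\cE$ is faithful and $\cE\delta=\id$. By the orthogonality relations, $E=(\id\ot h)\delta$ is the centre-valued trace: $E(x)_\alpha=\tr(x_\alpha)1$, where $\tr$ is the normalised trace. Call a state $m$ on $\linf(\Gamma)$ \emph{central} if $mE=m$.

For a ucp map $\theta$ defined on $\linf(\Gamma)$, normal or not, $\theta\ot\id$ denotes the ucp map on $\linf(\Gamma)\wot\sM$ determined by
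\[
(\id\ot\omega)\circ(\theta\ot\id)=\theta\circ(\id\ot\omega)\qquad(\omega\in\sM_*).
\]
It is bimodular over $1\ot\sM$, and the construction respects composition.

\begin{lem}\label{lem:average}
For every state $m$ on $\linf(\Gamma)$ we have $\cE(\cP_m\ot\id)\delta=\cP_{mE}$. If $m$ is central, then
\[
(\cP_m\ot\id)\delta=\delta\cP_m\qquad\text{and}\qquad\cE(\cP_m\ot\id)=\cP_m\cE .
\]
\end{lem}

\begin{proof}
From $\delta(x)_{U\ot\bullet}=U_{13}(\id\ot\delta)(x_{U\ot\bullet})U_{13}^*$ we get
\[
\big((\cP_m\ot\id)\delta(x)\big)_U=U\,\big[(\id\ot(m\ot\id)\delta)(x_{U\ot\bullet})\big]\,U^* .
\]
Applying $\cE$ gives the first formula.

Let $m$ be central. By \eqref{eq:conj} with $\rho=1$ we have $(E\ot\id)\delta(y)=E(y)\ot1$. So $(m\ot\id)\delta(y)=m(y)1$, and the displayed identity becomes the second formula.

For the third, let $Y\in\linf(\Gamma)\wot\sM$ and $Z=U_{13}^*Y_{U\ot\bullet}U_{13}$. The $U$-components of $\cE(\cP_m\ot\id)(Y)$ and of $\cP_m\cE(Y)$ are obtained by applying $\id\ot m$ to
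\[
(\id\ot\id\ot h)(Z)\qquad\text{and}\qquad(\id\ot\id\ot h)(W_{23}^*ZW_{23})
\]
respectively. These two elements have the same image under $\id\ot E$, since $\tr\ot h$ is a trace on each $B(H_\alpha)\ot\sM$.
\end{proof}

\begin{prop}\label{prop:amenable}
The quantum subgroup $\Lambda_F$ is amenable.
\end{prop}

\begin{proof}
Let $\mathcal G$ be the set of maps $\cP_m$ with $m$ central. It is convex and point-weak$^*$ compact. Slicing the second formula of Lemma \ref{lem:average} by $h$ shows that its elements commute with $E$. Hence $\mathcal G$ is closed under composition.

Hamana's argument, as given in \cite[Proposition 4.7, Lemma 4.8, Proposition 4.10(1)]{KKSV}, uses only these properties. It yields an idempotent $p=\cP_m\in\mathcal G$ such that $p\psi p=p$ for all $\psi\in\mathcal G$.

By (F1) and (F3) there is a state $m_0$ such that $\cP_{m_0}$ takes values in $\sN_F$. Put $\theta=p\,\cP_{m_0}\,p$. The map $p$ is a point-weak$^*$ limit of right translations, so it preserves $\sN_F$. Thus $\theta$ takes values in $\sN_F$. By Lemma \ref{lem:average},
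\[
\cE(\theta\ot\id)\delta=p\,\cE(\cP_{m_0}\ot\id)\delta\,p=p\,\cP_{m_0E}\,p=p .
\]

Let $\sB$ and $\widetilde\sB$ be the ranges of $p$ and $p\ot\id$, with their Choi--Effros products. By Lemma \ref{lem:average}, $\cE$ restricts to a faithful ucp map $\widetilde\sB\to\sB$. It has the two ucp right inverses $\delta$ and $(\theta\ot\id)\delta$. By the Schwarz inequality, the image of any ucp right inverse lies in the multiplicative domain of $\cE$. For $y\in\sB$ the difference $D=\delta(y)-(\theta\ot\id)\delta(y)$ therefore satisfies $\cE(D^*D)=\cE(D)^*\cE(D)=0$, and so $D=0$. We conclude that
\[
\delta(y)\in\sN_F\wot\sM\qquad(y\in\sB).
\]

Let $\alpha\in S_{\HH_F}$, write $U=U^\alpha$, and let $\zeta\neq0$ be an $\HH_F$-fixed vector in $H_\alpha$. For $y\in\sB$ we obtain
\[
U(y_\alpha\ot1)U^*(\zeta\ot1)=\zeta\ot(\ep\ot\id)\delta(y)=\ep(y)\,\zeta\ot1 .
\]
So $y_\alpha$ acts as the scalar $\ep(y)$ on all slices of $U^*(\zeta\ot1)$. These span $H_\alpha$ by irreducibility. Taking $y=p(x)$ gives
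\[
(\id\ot m)(x_{\alpha\ot\bullet})=m(x)1\qquad(x\in\linf(\Gamma)).
\]
The class of representations with this property is closed under sums, subobjects and tensor products. Hence $m$ is $\Lambda_F$-invariant, and $\Lambda_F$ is amenable by (F4).
\end{proof}

\begin{thm}\label{thm:trace}
Let $\Gamma$ be a unimodular discrete quantum group. Then $\Lambda_F$ is an amenable, weakly normal quantum subgroup. The actions of $\Gamma$ on $\partial_F\Gamma$ and on $\Gamma/\Lambda_F$ have the same kernel, and every tracial state on $C(\GG)$ factors through the canonical expectation onto $C(\widehat\Lambda_F)$. Moreover the following are equivalent:
\begin{enumerate}
\item $C(\GG)$ has a unique tracial state;
\item $\Gamma$ acts faithfully on $\linf(\Gamma/\Lambda)$ for every amenable quantum subgroup $\Lambda$;
\item $\Gamma$ acts faithfully on $\linf(\Gamma/\Lambda)$ for every amenable, weakly normal quantum subgroup $\Lambda$.
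\end{enumerate}
\end{thm}

\begin{proof}
Amenability and weak normality are given by Proposition \ref{prop:amenable} and Lemma \ref{lem:weak}. The assertion on traces is (F6).

For a quantum subgroup $\Lambda$, let $\sN_\Lambda$ be the co-kernel of the action on $\linf(\Gamma/\Lambda)$. It is the von Neumann algebra generated by the right translates of $\linf(\Gamma/\Lambda)$, and it contains $\linf(\Gamma/\Lambda)$. If $\Lambda$ is amenable, then $\sN_\Lambda$ is relatively amenable by (F4), so that $\sN_F\subset\sN_\Lambda$ by (F3). On the other hand $\sN_{\Lambda_F}\subset\sN_F$ by Lemma \ref{lem:weak}. Thus $\sN_{\Lambda_F}=\sN_F$.

It follows that (2) and (3) are both equivalent to $\sN_F=\linf(\Gamma)$. This is equivalent to (1) by Corollary \ref{cor:smallest} and (F6).
\end{proof}

For a classical group, (2) says that every amenable subgroup has trivial normal core, and we recover the theorem of \cite{BKKO}.

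\begin{cor}\label{cor:fusion}
A unimodular discrete quantum group with no non-trivial amenable, weakly normal quantum subgroup has the unique trace property.
\end{cor}

This hypothesis depends only on the fusion rules and on the dimensions of the irreducible representations. Indeed $\Lambda$ is amenable exactly when $\|\chi_\lambda\|=\dim H_\lambda$ for all $\lambda\in\Lambda$ \cite[Section 2.7]{NT}, and the reduced norm of the character $\chi_\lambda$ is determined by the fusion rules.

For example, let $\GG$ be of Kac type, not co-amenable, with the fusion rules of a compact connected simple Lie group. Every non-trivial $\Lambda$ then contains all the representations $\alpha\ot\bar\alpha$. If $\Lambda$ were amenable we would have $\|\chi_\alpha\|^2=(\dim H_\alpha)^2$ for all $\alpha$, and $\GG$ would be co-amenable. So $C(\GG)$ has a unique trace. This covers $S_N^+$ for $N\geq5$; the case $N\geq8$ is due to Brannan \cite{Brannan}.

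\section{Normal quantum subgroups}

We now drop unimodularity. A group acts on the Furstenberg boundary of a normal subgroup because it acts on that subgroup by automorphisms, see \cite{BKKO}. A quantum group has no such automorphisms in general, and we construct the action directly from rigidity.

\begin{thm}\label{thm:extension}
Let $\Lambda$ be a weakly normal quantum subgroup of $\Gamma$, for instance a normal one. The action $\beta$ of $\Lambda$ on $\sB=C(\partial_F\Lambda)$ extends uniquely to an action of $\Gamma$, and $\sB$ is then a $\Gamma$-boundary.
\end{thm}

\begin{proof}
Call a natural family of ucp maps $\phi_U:\sB\to B(H_U)\ot\sB$, $U\in\Rep\GG$, \emph{admissible} if for all $U$ and all $\lambda\in\Lambda$,
\[
\phi_{\lambda\ot U}=(\id\ot\phi_U)\beta_\lambda,\qquad\phi_{U\ot\lambda}=(\id\ot\beta_\lambda)\phi_U .
\]
For such a family $\phi_\one$ is $\Lambda$-equivariant. Hence $\phi_\one=\id$ by (F2), and $\phi_\lambda=\beta_\lambda$. Any extension of $\beta$ is admissible. It therefore suffices to show that there is exactly one admissible family, and that it is an action. The last assertion of the theorem is then \cite[Proposition 4.5]{KKSV}.

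\smallskip
\emph{Step 1: existence.} By (F2) and (F4) there are $\Lambda$-equivariant ucp maps $j:\sB\to\linf(\Gamma)$ and $p:\linf(\Lambda)\to\sB$. Put $\phi_U(b)=(\id\ot p)(j(b)_{U\ot\bullet})$, with the variable $\bullet$ restricted to $\Lambda$. Equivariance of $j$ and of $p$ gives the two required identities.

\smallskip
\emph{Step 2: a partial trace.} Fix $\pi\in\Irr\GG$. Let $r:\one\to\bar\pi\ot\pi$ and $\bar r:\one\to\pi\ot\bar\pi$ be a standard solution of the conjugate equations, and put $d=\|\bar r\|^2$. For $\lambda\in\Lambda$ let $e=(p_\Lambda)_{\bar\pi\ot\lambda\ot\pi}$, and define
\[
S=(1_{\pi\ot\bar\pi\ot\lambda}\ot\bar r^*)(1_\pi\ot e\ot1_{\bar\pi})(\bar r\ot1_{\lambda\ot\pi\ot\bar\pi}):\ \lambda\ot\pi\ot\bar\pi\longrightarrow\pi\ot\bar\pi\ot\lambda .
\]
Since $e$ factors through an object $\nu\in\Lambda$, we can write
\begin{equation}\label{eq:S}
S=(1_\pi\ot g)(f\ot1_{\bar\pi})
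\end{equation}
with intertwiners $f:\lambda\ot\pi\to\pi\ot\nu$ and $g:\nu\ot\bar\pi\to\bar\pi\ot\lambda$. We claim that for some $c>0$,
\begin{equation}\label{eq:c}
S(1_\lambda\ot\bar r)=c\,(\bar r\ot1_\lambda),\qquad(\bar r^*\ot1_\lambda)S=c\,(1_\lambda\ot\bar r^*).
\end{equation}

Consider the partial traces $x_U=(1\ot\bar r^*)((p_\Lambda)_{U\ot\pi}\ot1)(1\ot\bar r)$. They form a natural family of intertwiners, and so define a central element $x\in\linf(\Gamma)$. For $\lambda'\in\Lambda$ we have $(p_\Lambda)_{\lambda'\ot V}=1\ot(p_\Lambda)_V$, whence $x_{\lambda'\ot U}=1\ot x_U$. So $x$ takes the same scalar value $c$ on $\bar\pi$ and on all components of all the $\lambda'\ot\bar\pi$. We have $c>0$ because $p_\Lambda$ is non-zero on $\bar\pi\ot\pi$. By weak normality $x_{\bar\pi\ot\lambda}=c1$.

As $S(1\ot\bar r)=(1_\pi\ot x_{\bar\pi\ot\lambda})(\bar r\ot1)$, this proves the first equality in \eqref{eq:c}. The symmetric argument, with the partial trace of $e$ over $\bar\pi$, proves the second with some constant $c'$. Computing $(\bar r^*\ot1)S(1\ot\bar r)$ in both ways gives $c'=c$.

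\smallskip
\emph{Step 3: composing admissible families.} Let $\phi$ and $\psi$ be admissible, and put $X_{U,V}=(\id\ot\psi_V)\phi_U$. This family is natural in each variable, and $X_{U\ot\nu,V}=X_{U,\nu\ot V}$ for $\nu\in\Lambda$. Hence \eqref{eq:S} gives, suppressing identity operators,
\[
S\,X_{\lambda\ot\pi,\bar\pi\ot U}(b)=X_{\pi,\bar\pi\ot\lambda\ot U}(b)\,S .
\]
Define ucp maps $\chi_U(b)=d^{-1}\,\bar r^*X_{\pi,\bar\pi\ot U}(b)\,\bar r$. Multiply the last identity by $\bar r^*\ot1_\lambda$ on the left and by $1_\lambda\ot\bar r$ on the right. By \eqref{eq:c} we get $(\id\ot\chi_U)\beta_\lambda=\chi_{\lambda\ot U}$. The other admissibility condition is inherited from $\psi$. So $\chi$ is admissible, and in particular $\chi_\one=\id$.

We recall a consequence of the Schwarz inequality: if $X$ is ucp, $t$ is an isometry and $t^*X(\cdot)t$ is multiplicative, then $X(b)t=t\,t^*X(b)t$. Applied to $\chi_\one$, this gives
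\begin{equation}\label{eq:inverse}
(\id\ot\psi_{\bar\pi})(\phi_\pi(b))\,(\bar r\ot1)=\bar r\ot b .
\end{equation}
Exchanging the roles of $(\phi,\pi)$ and $(\psi,\bar\pi)$ and taking adjoints, we also have $(r^*\ot1)(\id\ot\phi_\pi)(\psi_{\bar\pi}(b))=r^*\ot b$.

\smallskip
\emph{Step 4: conclusion.} For $y\in B(H_\pi)\ot\sB$ put $J(y)=(\id\ot\psi_{\bar\pi})(y)(\bar r\ot1)$. By the last identity and the conjugate equation,
\[
(1\ot r^*\ot1)\,(\id\ot\id\ot\phi_\pi)(J(y))=y ,
\]
so $J$ is injective. By \eqref{eq:inverse}, $J(\phi_\pi(b))$ does not depend on $\phi$. This proves uniqueness of the admissible family.

Next let $y=\phi_\pi(b^*b)-\phi_\pi(b)^*\phi_\pi(b)\geq0$. The Schwarz inequality for $\id\ot\psi_{\bar\pi}$ and \eqref{eq:inverse} give $(\bar r^*\ot1)J(y)\leq0$. As $(\id\ot\psi_{\bar\pi})(y)\geq0$, it follows that $J(y)=0$, and so $y=0$. Thus every $\phi_U$ is a $*$-homomorphism.

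Finally take $\psi=\phi$. By uniqueness $\chi=\phi$, so $\chi_U$ is multiplicative and
\[
X_{\pi,\bar\pi\ot U}(b)(\bar r\ot1_U)=(\bar r\ot1_U)\phi_U(b).
\]
Every intertwiner $T:U\to\pi\ot V$ has the form $(1_\pi\ot T')(\bar r\ot1_U)$ with $T':\bar\pi\ot U\to V$. Hence $X_{\pi,V}(b)T=T\phi_U(b)$. Taking $U=\pi\ot V$ and $T=1$ gives $(\id\ot\phi_V)\phi_\pi=\phi_{\pi\ot V}$.
\end{proof}

\begin{cor}
Let $\Lambda$ be a normal quantum subgroup of $\Gamma$. Then
\[
\cK(\Lambda)=\cK(\Gamma)\cap\Pol(\widehat\Lambda).
\]
Suppose that $\Gamma$ is unimodular. If $\Gamma$ has the unique trace property, so does $\Lambda$. If $\Lambda$ and $\Gamma/\Lambda$ have it, so does $\Gamma$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:extension} and (F2), $C(\partial_F\Lambda)$ embeds $\Gamma$-equivariantly in $C(\partial_F\Gamma)$. So the kernel of $\Gamma\curvearrowright C(\partial_F\Lambda)$ contains $\cK(\Gamma)$, which gives the inclusion $\supset$.

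The co-kernel of this action and $\linf(\Gamma/\Lambda)$ generate a Baaj--Vaes subalgebra $\linf(\widehat\HH)$. Its fixed vectors are the vectors fixed by both algebras, so $\Pol(\GG/\HH)=\cK(\Lambda)$. By Corollary \ref{cor:smallest} for $\Lambda$, the counit is bounded on this algebra for the reduced norm of $\Pol(\widehat\Lambda)$, which is the restriction of the reduced norm of $\Pol(\GG)$. By the same corollary for $\Gamma$ we get $\cK(\Lambda)\subset\cK(\Gamma)$.

In the unimodular case unique trace means triviality of $\cK$, so it passes to $\Lambda$. Suppose that $\Lambda$ and $\Gamma/\Lambda$ have it. The Furstenberg boundary of $\Gamma/\Lambda$ is a $\Gamma$-boundary \cite[Proposition 4.6]{KKSV}, and its kernel is $\Pol(\widehat\Lambda)$. So $\cK(\Gamma)\subset\Pol(\widehat\Lambda)$, and $\cK(\Gamma)=\cK(\Lambda)=\CC1$.
\end{proof}

\section{Two counterexamples}

\subsection{A simple quantum group with many traces}
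Let $K=SO(3)$ and $\LL=S_N^+$ with $N\geq5$. Both are of Kac type with the fusion rules of $SO(3)$, and $\LL$ is not co-amenable \cite{Banica}. Let $t\in K$ be a rotation of order two, $T=\{1,t\}$, and let $s\in S_N\subset\LL$ be a transposition. They define self-adjoint group-like unitaries $t\in\linf(\widehat K)$ and $s\in\linf(\widehat\LL)$. Neither is central, as one sees in the irreducible representations of dimensions $3$ and $N-1$.

View $t$ and $s$ as elements of $\mathsf A=\linf(\widehat K)\wot\linf(\widehat\LL)$, with its product comultiplication $\Delta_0$. Put $t_\pm=(1\pm t)/2$, $s_\pm=(1\pm s)/2$ and
\[
\Omega=t_+\ot1+t_-\ot s=1\ot s_++t\ot s_-\ \in\ \mathsf A\wot\mathsf A .
\]
This is a bicharacter in a commutative Hopf subalgebra, hence a unitary $2$-cocycle. So $\Delta=\Omega\Delta_0(\cdot)\Omega^*$ defines a discrete quantum group $\Gamma$ with $\linf(\Gamma)=\mathsf A$. Its dual $\GG$ is monoidally equivalent to $K\times\LL$ \cite[Section 3.1]{NT}. Dimensions and quantum dimensions are unchanged, so $\Gamma$ is unimodular.

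\begin{thm}\label{thm:simple}
The finitely generated unimodular discrete quantum group $\Gamma$ is non-amenable, and its only normal quantum subgroups are the trivial one and $\Gamma$. In particular its amenable radical is trivial. However, the centre of $C(\GG)$ contains $C(T\backslash K/T)$, so $C(\GG)$ has infinitely many linearly independent tracial states. The action on $\partial_F\Gamma$ is not faithful, and its co-kernel is not normal.
\end{thm}

\begin{proof}
The irreducible representations are indexed by pairs $(k,l)$ of non-negative integers. The tensor square of $(k,l)$ contains $(1,0)$ if $k\neq0$, and contains $(0,1)$ if $l\neq0$. Hence the only non-trivial proper quantum subgroups are given by $\Rep K$ and $\Rep\LL$.

Let $U\in\Rep K$ and $V\in\Rep\LL$. Since $s$ acts trivially on $H_U$ and $t$ acts trivially on $H_V$, we have $\Omega_{X,U}=1$ and $\Omega_{V,X}=1$ for every $X$. So the two quantum subgroups are undeformed copies of $\widehat K$ and $\widehat\LL$. In particular $\Gamma$ is non-amenable.

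Take $y\in\linf(\widehat\LL)$ not commuting with $s$. Then $\Delta(y)_{X,U}=y_X\ot1$, so $y\in\linf(\Gamma/\widehat K)$. On the other hand
\[
\Delta(y)_{U,V}=t_+\ot y+t_-\ot sys ,
\]
which differs from $1\ot y$ for suitable $U$ and $V$. So $y\notin\linf(\widehat K\backslash\Gamma)$, and $\widehat K$ is not normal.

Similarly, take $x\in\linf(\widehat K)$ not commuting with $t$. It belongs to $\linf(\widehat\LL\backslash\Gamma)$. But $\Delta(x)_{U,V}=x\ot s_++txt\ot s_-$, so it does not belong to $\linf(\Gamma/\widehat\LL)$. Thus $\widehat\LL$ is not normal.

The flip $H_V\ot H_U\to H_U\ot H_V$ followed by $\Omega_{U,V}$ intertwines $V\ot U$ with $U\ot V$. In $\Pol(\GG)$ this is the relation
\[
U_{13}V_{23}=\Omega_{12}\,V_{23}U_{13}\,\Omega_{12}^* .
\]
If $\eta,\zeta\in H_U$ are fixed by $t$, then $\Omega$ acts trivially on $\eta\ot H_V$ and on $\zeta\ot H_V$. So $u_{\eta,\zeta}$ commutes with all coefficients of $V$. It also commutes with the commutative algebra $\Pol(K)$. Since $\Pol(K)$ and $\Pol(\LL)$ generate $\Pol(\GG)$, it is central. These coefficients span a dense subspace of $C(T\backslash K/T)$.

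The functionals $h(f\,\cdot\,)$ with $f\in C(T\backslash K/T)_+$ and $h(f)=1$ are therefore tracial states, and they span an infinite dimensional space. By (F6), $\sN_F\neq\linf(\Gamma)$. Also $\sN_F\neq\CC1$, because $\Gamma$ is non-amenable. A normal Baaj--Vaes subalgebra has the form $\linf(\Gamma/\Lambda)$ with $\Lambda$ normal, so $\sN_F$ is not one.
\end{proof}

\subsection{A non-unimodular example}
Let $0<q<1$ satisfy $q+q^{-1}=4$, and let $Q\in M_4(\CC)$ be unitary with $Q\bar Q=-1$. By \cite{BDV}, $\HH=O_Q^+$ is monoidally equivalent to $\HH_0=SU_q(2)$. Embed $\HH_0$ in $\GG_0=SU_q(3)$ as the upper left block, and consider the unitary fibre functor
\[
\Rep\GG_0\longrightarrow\Rep\HH_0\simeq\Rep\HH\longrightarrow\mathrm{Hilb}.
\]
By Woronowicz's Tannaka--Krein theorem it defines a compact quantum group $\GG$ which is monoidally equivalent to $\GG_0$. Every representation of $\HH$ is contained in the restriction of a representation of $\GG$, so $\HH$ is a closed quantum subgroup of $\GG$. The fundamental representation of $\GG$ has dimension $4+1=5$ and is reducible on $\HH$. In particular $\HH\neq\GG$.

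\begin{thm}\label{thm:nonuni}
The dual $\Gamma$ of $\GG$ has no non-trivial amenable quantum subgroup, and its action on $\partial_F\Gamma$ is not faithful.
\end{thm}

\begin{proof}
The fusion rules are those of $SU(3)$. So every non-trivial quantum subgroup $\Lambda$ contains the adjoint representation, which here has dimension $5^2-1=24$. Its character has the same moments as for $SU(3)$, and hence has reduced norm $8$. So the counit is unbounded on $\Pol(\widehat\Lambda)$, and $\Lambda$ is not amenable.

By Corollary \ref{cor:smallest} it remains to show that $\GG/\HH$ is co-amenable. Let $\mathcal D\subset\Pol(\GG)$ be the span of the coefficients $u_{\eta,\zeta}$ with $\eta$ and $\zeta$ both $\HH$-fixed. Regard $\eta$ and $\zeta$ as morphisms $\one\to U|_\HH$. For a solution $(r,\bar r)$ of the conjugate equations for $U$ we have
\[
u_{\eta,\zeta}\,v_{\eta',\zeta'}=(u\ot v)_{\eta\ot\eta',\zeta\ot\zeta'},\qquad
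u_{\eta,\zeta}^*=\bar u_{(1\ot\eta^*)r,\,(\zeta^*\ot1)\bar r},\qquad
\ep(u_{\eta,\zeta})=\eta^*\zeta ,
\]
and $h$ is the projection onto the coefficients of $\one$. Thus the $*$-algebra $\mathcal D$, with its states $h$ and $\ep$, depends only on the restriction functor $\Rep\GG\to\Rep\HH$. It is therefore isomorphic to the corresponding algebra for the pair $\HH_0\subset\GG_0$.

The reduced norm of $a\in\mathcal D$ equals $\lim_n h((a^*a)^n)^{1/2n}$, so this isomorphism is isometric. Since $SU_q(3)$ is co-amenable \cite[Section 2.7]{NT}, we get $|\ep(a)|\leq\|a\|$ on $\mathcal D$. Averaging over $\HH$ on the left maps $\Pol(\GG/\HH)$ to $\mathcal D$. This map is contractive for the reduced norm, and it preserves the counit on $\Pol(\GG/\HH)$. Hence $\ep$ is bounded on $\Pol(\GG/\HH)$.
\end{proof}

So Proposition \ref{prop:amenable} fails without unimodularity. The same is true of the equivalence between faithfulness on $\partial_F\Gamma$ and condition (2) of Theorem \ref{thm:trace}.

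\section{Open questions}

Theorem \ref{thm:factor} shows that a faithful boundary action leaves no KMS-state for the modular group, other than $h$, which is normal on $L^\infty(\GG)$. Our proof takes place on $L^2(\GG)$ and says nothing about singular states.

\begin{quest}
If $\Gamma$ acts faithfully on $\partial_F\Gamma$, is $h$ the only KMS-state on $C(\GG)$ for $(\sigma_t)_{t\in\mathbb R}$?
\end{quest}

We have also not settled the other half of \cite[Question 8.4]{KKSV}. For groups the answer is positive \cite{BKKO}, and the proof starts from the classical case of Theorem \ref{thm:extension}.

\begin{quest}
Is every normal quantum subgroup of a $\mathrm C^*$-simple discrete quantum group $\mathrm C^*$-simple?
\end{quest}

\end{document}
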